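\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\Sine}{\mathrm{Sine}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lim}{\operatorname{\overline{lim}}}

\title{Random matrix universality for Nash equilibria on the line}
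\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that random matrix statistics are the universal outcome of a large class of $N$ player stochastic games on the line. The players pay for effort and for being close to one another. Their remaining costs may be heterogeneous, random, nonconvex and without potential structure. If the pair cost has tail $c/r^2$ with $c\ge0$, then every Nash equilibrium with bounded mean square effort has the empirical spacing statistics of the $\Sine_\beta$ process, $\beta=1+\sqrt{1+4c}$, and the players' controls are locally the drifts of Dyson Brownian motion. In particular, short range aversion to collisions produces GUE statistics at low density, whatever its shape. This holds in the open loop model, and it persists if the players can observe one another, and react arbitrarily, at $o(N)$ dates.
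\end{abstract}

\tableofcontents

\section{Introduction}

Buses in Cuernavaca \cite{KS} and trains on parts of the New York subway \cite{JT} are spaced like the eigenvalues of a matrix from the Gaussian unitary ensemble (GUE). Nobody arranges this, and the drivers presumably differ in what they want and in what they know. The challenge of explaining such observations by microscopic models appears in Deift's list of open problems \cite{Deift}. Baik--Borodin--Deift--Suidan \cite{BBDS} obtained GUE statistics by conditioning independent buses never to meet, which is a collective prescription. Carmona--Cerenzia--Palmer \cite{CCP} then showed that selfish players can produce random matrix statistics. In their \emph{Dyson game}, identical players pay a quadratic cost for effort, a quadratic cost for distance from the origin, and $c/r^2$ for each opponent at distance $r$. Dyson Brownian motion is a Nash equilibrium, with repulsion parameter
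\begin{equation}\label{roots}
\beta_{open}=1+\sqrt{1+4c}\qquad\text{or}\qquad \beta_{closed}=\tfrac23\big(1+\sqrt{1+6c}\big),
\end{equation}
according to the model of player information.

That result exhibits explicit equilibria of one game, through algebraic identities that fail when the costs are perturbed. An explanation of the data calls for a universality theorem, in which the same statistics appear for costs that have not been tuned, and in whichever equilibrium the players happen to reach. We prove such a theorem here.

Four features of the result seem worth pointing out. First, it concerns \emph{all} equilibria with bounded mean square effort. They need not be unique, symmetric, Markovian or stationary, and they need not minimize any potential. Second, the pair cost enters the limit only through the coefficient $c$ of its inverse square tail. Short range costs have $c=0$ and hence $\beta=2$, which gives a reason for the appearance of GUE in particular. Third, the long range logarithmic repulsion is a conclusion: players who pay only for their nearest neighbors end up using the full Dyson drift. Fourth, the theorem locates the dependence on information found in \cite{CCP}. Neighbors diffuse across their gap in a time of order $1/N$. If the players observe one another at any slower rate, then $\beta_{open}$ is forced, no matter how they reward or punish what they see. Likewise, a timetable enforced at $o(N)$ dates leaves the statistics intact, which is consistent with the subway data.

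To our knowledge no universality theorem was known for Nash equilibria. The closest results concern ensembles whose law is given. Bourgade--Erd\H{o}s--Yau \cite{BEY} treat $\beta$--ensembles, Deleporte--Lambert \cite{DL} treat free fermions in a general trap, and Aggarwal--Huang \cite{AH} treat nonintersecting Brownian bridges with a smooth limit shape. These theorems are sharper than ours in that they localize in space, while we average over players and time. The last two can be read as statements about a central planner with $\beta=2$. The idea that dilute repelling particles on the line behave as free fermions goes back to Girardeau \cite{Gir}; see Agerskov--Reuvers--Solovej \cite{ARS} for the ground state energy. Bertucci--Lions--Souganidis \cite{BLS} study the control of Dyson dynamics at the mean field level. A Nash equilibrium of our games comes with no Gibbs density, so there is no evident way to verify the variational or loop equation characterizations of $\Sine_\beta$ in \cite{EHL,BH}.

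Our proof has two main steps. The first derives each player's first order condition. This is delicate, because a single player cannot move farther than the nearest gap, and an equilibrium could conceal constraint forces that act at near collisions and violate the law of action and reaction. We exclude them by an induction along the line, based on a comparison with a Bessel process. The second step runs a stationary circular Dyson Brownian motion on the noises of a block of players, and proves a Caccioppoli inequality for the difference. Coupling by common noise and then using monotonicity of the forces is the idea of Funaki--Spohn \cite{FS} for gradient Gibbs measures. It is also familiar for displacement monotone games; see, e.g., \cite{CZ}. Here the costs are singular and need not be convex, and we have no uniform bound on the forces between players. The test process is designed so that these forces appear with a favorable sign.

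\subsection*{Outline}
Section \ref{notation} fixes notation, and Section \ref{results} defines the games and states the main results. Section \ref{foc} proves the first order conditions. Section \ref{circular} collects estimates on circular Dyson Brownian motion, and Section \ref{block} compares it with an arbitrary equilibrium. Section \ref{recover} completes the proof of universality. Section \ref{existence} proves existence of equilibria and an a priori bound on their effort.

\section{Notation}\label{notation}
Fix $T>0$, $c\ge0$ and $\kappa\in(0,1]$, and set
\[
\beta:=1+\sqrt{1+4c},\qquad\text{so that}\qquad c=\beta(\beta-2)/4 .
\]
All other data of the games may depend on $N$, although we suppress this. For each $N$, let $(\Omega,\mc F,(\mc F_t),\PP)$ satisfy the usual conditions and carry an $N$--dimensional $(\mc F_t)$--Brownian motion $(W^1,\dots,W^N)$. The filtration may contain further randomness. A \emph{control} is a real progressively measurable process in $L^2(\Omega\times[0,T])$. Bold letters denote vectors indexed by the players, a dot denotes a time derivative, and $z^\pm$ are the positive and negative parts of $z$. Martingales are taken right continuous.

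An \emph{observable} is a bounded continuous function $O:(0,\infty)^k\to\R$ with $O(\lambda r)=O(r)$ for all $\lambda>0$. Examples are functions of the gap ratio $r_2/r_1$, or of the locally unfolded spacing $kr_1/(r_1+\dots+r_k)$. Scale invariance removes the local density, which is not universal. If $(\lambda_j)$ are the ordered points of the $\Sine_\beta$ process \cite{VV}, scaled to unit intensity, we write
\begin{equation}\label{palm}
\Sine_\beta[O]:=\E\sum_{j:\lambda_j\in[0,1]}O(\lambda_{j+1}-\lambda_j,\dots,\lambda_{j+k}-\lambda_{j+k-1})
\end{equation}
for the mean of $O$ seen from a typical point. For $\beta=2$ this is the sine kernel process of the GUE.

\section{Statement and review of main results}\label{results}

\subsection*{The games}
The initial positions $X_0^1<\dots<X_0^N$ are $\mc F_0$--measurable and square integrable. Given controls $\bal=(\alpha^1,\dots,\alpha^N)$, the players move by
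\[
dX^i_t=\alpha^i_t\,dt+N^{-1/2}dW^i_t ,
\]
and player $i$ pays
\begin{equation}\label{cost}
J^i(\bal):=\E\bigg[\int_0^T\Big(L_i(\alpha^i_t)+\sum_{j:j\ne i}w_{ij}\big(N(X^{i\vee j}_t-X^{i\wedge j}_t)\big)+g_i(t,\X_t)\Big)dt+\Psi_i\big((\X_t)_{t\in\mc T}\big)\bigg].
\end{equation}
We assume the following, where limits are as $N\to\infty$ and $C_N$ is an arbitrary finite constant.
\begin{enumerate}
\item[(A1)] \emph{Effort.} $L_i\in C^2(\R)$, $L_i(0)=L_i'(0)=0$ and $\kappa\le L_i''\le1/\kappa$. For each $z$, $\max_i|L_i'(z)-z|\to0$.
\item[(A2)] \emph{Pair costs.} $w_{ij}=w_{ji}$ equals $+\infty$ on $(-\infty,0]$, and is nonnegative, nonincreasing and $C^1$ on $(0,\infty)$. The forces $F_{ij}:=-w_{ij}'$ satisfy
\begin{equation}\label{contact}
\liminf_{r\downarrow0}r^3F_{i,i+1}(r)>0,
\end{equation}
with no uniformity in $i$ or $N$. For each $\eta>0$, the number
\[
e_N(\eta):=\max_{i<j}\sup_{r\ge\eta}|r^3F_{ij}(r)-2c|
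\]
is finite and tends to $0$.
\item[(A3)] \emph{Private costs.} $g_i(t,\omega,\x)$ is progressively measurable and $C^1$ in $x^i$, with $|g_i|\le C_N(1+\|\x\|^2)$ and $|\partial_ig_i|\le K_N(1+|x^i|)$, where $K_N=o(N)$.
\item[(A4)] \emph{Dates.} $\mc T\subset(0,T]$ is a deterministic set of $o(N)$ dates containing $T$. The penalties $\Psi_i$ are measurable, possibly random and possibly $+\infty$, with $\Psi_i\ge-C_N(1+\|\cdot\|^2)$.
\end{enumerate}

\begin{defn}\label{pinned}
Let $\bal$ be a profile with $J^i(\bal)<\infty$ for all $i$. It is an \emph{open loop Nash equilibrium} if no player $i$ can lower $J^i$ by replacing $\alpha^i$ with another control. It is a \emph{pinned equilibrium} if no player $i$ can do so while keeping $X^i_t$ unchanged for all $t\in\mc T$.
\end{defn}

Every open loop Nash equilibrium is pinned. So is the outcome of every finite cost Nash equilibrium in the \emph{sampled data} model \cite{BO}, in which a strategy at time $t$ may depend on $\mc F_t$ and, in an arbitrary way, on the actual positions $(\X_s)_{s\in\mc T,\,s\le t}$. Indeed, by induction over the dates, a deviation that is undone before each date changes nothing the opponents see, and therefore nothing they do.

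\subsection*{Universality}

\begin{thm}\label{main}
Assume \emph{(A1)--(A4)}. For each $N$, let $\bal$ be any pinned equilibrium, and suppose
\begin{equation}\label{moment}
\sup_N\frac1N\sum_{i=1}^N\E\Big[|X^i_0|^2+\int_0^T|\alpha^i_t|^2dt\Big]<\infty .
\end{equation}
\begin{enumerate}
\item The spacings follow $\Sine_\beta$. For every observable $O$,
\[
\lim_{N\to\infty}\E\int_0^T\bigg|\frac1N\sum_{i=1}^{N-k}O\big(X^{i+1}_t-X^i_t,\dots,X^{i+k}_t-X^{i+k-1}_t\big)-\Sine_\beta[O]\bigg|\,dt=0 .
\]
\item Relative to the local mean velocity $\bar\alpha^{i,m}:=\frac1{2m+1}\sum_{|j-i|\le m}\alpha^j$, the players use the Dyson drift:
\[
\lim_{m\to\infty}\limsup_{N\to\infty}\frac1N\sum_{i=m+1}^{N-m}\E\int_0^T1\wedge\bigg|\alpha^i_t-\bar\alpha^{i,m}_t-\frac{\beta}{2N}\sum_{0<|j-i|\le m}\frac1{X^i_t-X^j_t}\bigg|\,dt=0 .
\]
\end{enumerate}
\end{thm}

Both statements follow from a pathwise coupling with stationary Dyson Brownian motion, Proposition \ref{coupling}. In a standard open loop setting the hypothesis \eqref{moment} is automatic.

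\begin{prop}\label{exist}
Assume \emph{(A1)--(A3)}, $\mc T=\{T\}$ and $\Psi_i=0$. Suppose that, for some $K\ge1$ independent of $N$,
\[
|X^i_0|\le K,\qquad X_0^{i+1}-X_0^i\ge\frac1{KN},\qquad K_N\le K,\qquad \operatorname{sgn}(x^i)\,\partial_ig_i\ge-K .
\]
Then every sequence of open loop Nash equilibria satisfies \eqref{moment}. If moreover each $w_{ij}$ is convex and the vector field $\x\mapsto(\partial_ig_i(t,\omega,\x))_{i=1}^N$ is continuous and monotone, then an open loop Nash equilibrium exists.
\end{prop}

The running costs of the Dyson game \cite{CCP} with $c>0$ are $L_i(z)=z^2/2$, $w_{ij}(r)=c/r^2$ and $g_i=(x^i)^2/8$, for unit noise and with $N$ in place of $N-1$. We work on a finite horizon. The ergodic open loop equilibrium of \cite{CCP} is included by charging its relative value function at time $T$. The following case contains no inverse square cost at all.

\begin{cor}\label{gue}
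Let $L\in C^2(\R)$ satisfy $L(0)=L'(0)=0$, $L''(0)=1$ and $\kappa\le L''\le1/\kappa$. Let $w\ge0$ be nonincreasing and $C^1$ on $(0,\infty)$, with
\[
\liminf_{r\downarrow0}r^3|w'(r)|>0,\qquad\lim_{r\to\infty}r^3w'(r)=0 .
\]
For any $\varepsilon=\varepsilon_N\downarrow0$, take $L_i(z)=\varepsilon^{-2}L(\varepsilon z)$ and $w_{ij}(r)=\varepsilon^{-2}w(r/\varepsilon)$ for $r>0$. One may also set $w_{ij}=0$ on $(0,\infty)$ whenever $|i-j|>1$. Under \emph{(A3), (A4)} and \eqref{moment}, all pinned equilibria satisfy the conclusions of Theorem \ref{main} with $\beta=2$.
\end{cor}

Indeed, (A1) is clear, and $r^3\varepsilon^{-3}|w'(r/\varepsilon)|\to0$ uniformly on $[\eta,\infty)$. The scaling is only a change of units. It describes players with unit noise and \emph{fixed} costs $L$ and $w$ whose spacing is of order $1/\varepsilon$. Thus GUE statistics are the low density behavior of all these games.

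\begin{ex}\label{sharp}
Neither occurrence of $o(N)$ in (A3), (A4) can be replaced by $O(N)$. Take $L_i(z)=z^2/2$, $w_{ij}(r)=c/r^2$ with $c>0$, and $X^i_0=i/N$. For $\eta\le1/4$, each player can maintain $|NX^i-i|<\eta$ with mean square effort $O(\eta^{-2})$; see \eqref{tan}. In the two games below, the minimizer of the convex potential (the sum of all costs, with each pair counted once) is an open loop equilibrium, and we compare it with this profile.

First let $g_i=\eta^{-4}\big(\sqrt{1+(Nx^i-i)^2}-1\big)$ and $\Psi_i=0$. Then the mean of $\eta^4g_i$ over players and time is $O(\eta^2)$. Next let $g_i=0$, place dates at spacing $\eta^2/N$, and let $\Psi_i$ be $0$ if $|NX^i-i|\le\eta$ at every date and $+\infty$ otherwise. Then the mean square effort is $O(\eta^{-2})$, so the mean of $|NX^i-i|$ is $O(\eta)$. In both cases \eqref{moment} holds for fixed $\eta$, but the gap ratios tend to $1$ in probability as $\eta\to0$, uniformly in $N$. Since $\Sine_\beta$ is not a lattice, the conclusion fails for small $\eta$.
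\end{ex}

\begin{rem}
Some restriction on information is necessary, because continuous feedback admits the equilibrium of \cite{CCP} with $\beta_{closed}\ne\beta$. We do not settle whether $\beta_{closed}$ is itself universal for some class of Markovian closed loop equilibria. Nor do we treat approximate equilibria, attractive costs $c<0$, or the planar game.
\end{rem}

\section{First order conditions for the $N$ player game}\label{foc}

From now on we use microscopic units. Let $H:=NT$, and for $t\in[0,H]$ set
\[
x_i(t):=NX^i_{t/N},\qquad\alpha_i(t):=\alpha^i_{t/N},\qquad p_i:=L_i'(\alpha_i),\qquad f_i(t):=N^{-1}\partial_ig_i(t/N,\X_{t/N}).
\]
The filtration and the dates are rescaled accordingly. Then $dx_i=\alpha_idt+dB_i$ for independent standard Brownian motions $B_i$. Write $s_{ij}:=x_j-x_i$ for $i<j$, and $s_i:=s_{i,i+1}$. The total forces on player $i$ from the left and from the right are
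\[
\Pi_i^{L}:=\sum_{j<i}F_{ji}(s_{ji}),\qquad\Pi_i^{R}:=\sum_{j>i}F_{ij}(s_{ij}),\qquad\text{and we put}\quad D_i:=\Pi_i^R-\Pi_i^L+f_i .
\]

Finite costs exclude collisions. Indeed, \eqref{contact} gives $w_{i,i+1}(r)\ge\text{const}\cdot r^{-2}$ near $0$. The drift of $s_i$ is square integrable, so the law of $s_i/\sqrt2$ is absolutely continuous with respect to that of Brownian motion \cite[Ch.~7]{LS}. Along a Brownian path, the integral of the inverse square diverges at the first zero. Hence $s_i>0$ on $[0,H]$ almost surely.

A \emph{test process} on an interval $\mc I$ is a bounded, adapted, absolutely continuous process $h$ with $\E\int\dot h^2dt<\infty$ that vanishes outside a deterministic compact subset of $\mc I$. In this section $N$ is fixed, and ``locally integrable'' means integrable on $\Omega\times\mc I'$ for each compact $\mc I'\subset\mc I$.

\begin{prop}\label{firstorder}
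Let $\bal$ be a pinned equilibrium and let $\mc I\subset(0,H)$ be an open interval containing no date. Then all the forces $F_{ij}(s_{ij})$ are locally integrable, and for all test processes $h_1,\dots,h_N$ on $\mc I$,
\begin{equation}\label{EL}
\E\int\sum_ip_i\dot h_i\,dt=\E\int\Big(\sum_{i<j}F_{ij}(s_{ij})(h_j-h_i)-\sum_if_ih_i\Big)dt .
\end{equation}
For an open loop Nash equilibrium with all $\Psi_i=0$, the same holds with $\mc I=(0,H]$.
\end{prop}

\begin{rem}
The proposition is false without \eqref{contact}. Take two players with quadratic effort, $w_{12}=0$ on $(0,\infty)$, and no other costs. It is an equilibrium for player $2$ to do nothing while player $1$ conditions the gap to stay positive. Here \eqref{EL} on $(0,H]$ would force $\alpha_1=0$. Player $1$ feels a constraint force with no reaction on player $2$.
\end{rem}

The next lemma excludes such forces. Fix times $t_0<t_1<t_2$. Let $r$ be a continuous, strictly positive process with $dr=b\,dt+dM$, where $M/\sqrt2$ is a Brownian motion, and let $\tau_\eta:=\inf\{t\ge t_0:r(t)\le\eta\}$. Call a right continuous adapted process $Q$ a \emph{submartingale away from collisions} if $\one_{\{\tau_\eta>t_1\}}Q(t\wedge\tau_\eta)$ is a submartingale on $[t_1,t_2]$ for every $\eta>0$. We will use the solutions of
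\begin{equation}\label{bessel}
d\rho=\frac2\rho\,dt+dM .
\end{equation}
Since $\rho/\sqrt2$ is a three dimensional Bessel process, $\rho$ stays positive and $1/\rho$ is a supermartingale, bounded in $L^2$ if the starting point is bounded below.

\begin{lem}\label{nohidden}
Suppose $\E\int_{t_1}^{t_2}(b^2+r^{-3})dt<\infty$. Let $Q$ be a submartingale away from collisions such that $Q(t_2)\le0$ and $b\ge Q$ almost everywhere on $\{Q>0\}$. Then $Q\le0$ on $[t_1,t_2]$.
\end{lem}

\begin{proof}
We first show that $Q\le2/r$. Fix $t\in[t_1,t_2)$ and solve \eqref{bessel} from $\rho(t)=r(t)$. Let $Z:=Q-2/\rho$, and let $\sigma\le t_2$ be the first time from $t$ on at which $Z\le0$. By right continuity $Z(\sigma)\le0$. For $t\le t'\le\sigma$,
\[
r(t')>r(t')-\rho(t')=\int_t^{t'}\Big(b-\frac2\rho\Big)\ge\int_t^{t'}Z ,
\]
and the last integral is increasing in $t'$. Now fix $t'>t$. On the $\mc F_{t'}$--measurable event
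\[
A:=\Big\{\sigma>t',\ \tau_\eta>t',\ \int_t^{t'}Z>\eta\Big\}
\]
we therefore have $\tau_\eta>\sigma$. Optional stopping gives $\E[Z(t');A]\le\E[Z(\sigma);A]\le0$. As $Z(t')>0$ on $A$, this event is null. Letting $\eta\downarrow0$ and then $t'\downarrow t$, we find $\sigma=t$, that is, $Q(t)\le2/r(t)$. By right continuity this holds for all $t$ simultaneously.

Next fix $t$ and $\eta_0>0$. Now let $\sigma\le t_2$ be the first time from $t$ on at which $Q\le0$, and let $A:=\{\tau_{\eta_0}>t,\ Q(t)>0\}$. For $2\eta<\eta_0$, optional stopping and the bound just proved give
\[
\E[Q(t);A]\le\frac2\eta\,\PP(A,\ \tau_\eta<\sigma).
\]
Before $\sigma$ we have $b\ge0$. It\^o's formula for $((2\eta-r)^+)^2$ on $[t,\sigma\wedge\tau_\eta]$ thus yields
\[
\eta^2\,\PP(A,\ \tau_\eta<\sigma)\le2\,\E\int_{t_1}^{t_2}\one_{\{r<2\eta\}}\le16\eta^3\,\E\int_{t_1}^{t_2}r^{-3}\one_{\{r<2\eta\}}=o(\eta^3).
\]
Hence $\E[Q(t);A]=0$, so $A$ is null. Let $\eta_0\downarrow0$.
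\end{proof}

\begin{proof}[Proof of Proposition \ref{firstorder}]
We prove the following three statements by induction on $i=1,\dots,N$.
\begin{enumerate}
\item[(a)] $\Pi_i^R$ is locally integrable.
\item[(b)] On each compact subinterval of $\mc I$, $\alpha_i$ is bounded above almost everywhere by a nonnegative martingale.
\item[(c)] $p_i$ has a right continuous version for which $p_i-\int D_i\,dt$ is a submartingale.
\end{enumerate}
Assume them for all smaller labels. Then $\Pi_i^L\le\sum_{j<i}\Pi_j^R$ is locally integrable. For $i>1$ let $r:=s_{i-1}$, $b:=\alpha_i-\alpha_{i-1}$ and $M:=B_i-B_{i-1}$. By \eqref{contact}, $r^{-3}$ is locally integrable. For $i=1$ put $r=\tau_\eta=\infty$.

\emph{Step 1: moving left when there is room.} Let $h\ge0$ be a test process that vanishes whenever $r<\eta/2$. The deviation from $x_i$ to $x_i-\varepsilon h$ leaves $x_i$ unchanged at the dates, so it cannot lower $J^i$. Divide the change of cost by $\varepsilon$ and let $\varepsilon\downarrow0$. Dominated convergence applies to the effort and the private cost. It also applies to the pairs $j<i$, since $F_{ji}$ is bounded on $[\eta/4,\infty)$. The costs of the pairs $j>i$ decrease, and Fatou's lemma applies to the savings. We obtain
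\begin{equation}\label{onesided}
\E\int(p_i\dot h+D_ih)\,dt\le0 ,
\end{equation}
and in particular $\Pi_i^Rh$ is integrable.

\emph{Step 2: stopping before a collision.} Fix $t_0\in\mc I$ and $\eta>0$. We build a cutoff $\chi$ for $t\ge t_0$. On $\{r(t_0)\le\eta\}$ let $\chi=0$. Otherwise let $\chi=1$ until $\tau_\eta$, and afterwards
\[
\chi(t):=\Big(1-\frac4\eta\int_{\tau_\eta}^t\Big(|b|+\frac2\rho\Big)\Big)^+,
\]
where $\rho$ solves \eqref{bessel} from $\rho(\tau_\eta)=\eta/4$. Then $\E\int\dot\chi^2<\infty$. Since $r=3\eta/4+\rho+\int_{\tau_\eta}^t(b-2/\rho)$ after $\tau_\eta$, we have $r>\eta/2$ wherever $\chi>0$.

Apply \eqref{onesided} to $h=\chi k$, where $k\ge0$ is a test process supported after $t_0$ with bounded derivative. Deterministic $k$ show that $\chi\Pi_i^R$ is locally integrable after $t_0$. Fix $t_1>t_0$ in $\mc I$. Integration by parts gives
\[
\E\int R\,\dot k\,dt\le0,\qquad R(t):=p_i(t)\chi(t)-\int_{t_1}^t(p_i\dot\chi+D_i\chi).
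\]
Let $t<t'$ be Lebesgue points of $R$ as an $L^1(\Omega)$--valued function, and let $A\in\mc F_t$. Taking $k$ to be $\one_A$ times a trapezoid approximating $\one_{[t,t']}$, we get $\E[R(t);A]\le\E[R(t');A]$. By Doob's regularization, $R$ agrees almost everywhere with a right continuous submartingale.

On each path, $\chi\equiv1$ once $\eta$ is small. Hence $p_i$ has a right continuous version, which we use from now on. Stopping $R$ at $\tau_\eta$ shows that
\[
P(t):=p_i(t)-\int_{t_1}^tD_i\qquad\text{and}\qquad\tilde P(t):=P(t)+\int_{t_1}^t\Pi_i^R=p_i(t)+\int_{t_1}^t(\Pi_i^L-f_i)
\]
are submartingales away from collisions on any $[t_1,t_2]\subset\mc I$.

\emph{Step 3: removing the stopping.} Choose $t_1,t_2$ so that $p_i(t_1)$ and $p_i(t_2)$ are integrable, as is true for almost all times. Let $m_0\ge0$ be a martingale dominating $\alpha_{i-1}$ on $[t_1,t_2]$, with $m_0=0$ if $i=1$. Put
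\[
m_1(t):=\E\Big[\int_{t_1}^{t_2}(\Pi_i^L+|f_i|)\,\Big|\,\mc F_t\Big],\qquad m_2(t):=\E[\tilde P(t_2)^+\,|\,\mc F_t],\qquad Q:=\kappa(\tilde P-m_1-m_2)-m_0 .
\]
Then $|\tilde P-p_i|\le m_1$ and $Q(t_2)\le0$. If $i=1$, then $Q$ is a submartingale, so $Q\le0$. If $i>1$, then on $\{Q>0\}$ we have $p_i>0$, whence $\alpha_i\ge\kappa p_i$ and $b\ge\kappa p_i-m_0\ge Q$. Lemma \ref{nohidden} again gives $Q\le0$. Thus
\[
P\le\tilde P\le m:=m_1+m_2+m_0/\kappa .
\]
This proves (b), since $\alpha_i\le p_i^+/\kappa\le(m+m_1)/\kappa$. The stopped values of $m$ are uniformly integrable and $P(t_1)$ is integrable. Fatou's lemma therefore lets us send $\eta\downarrow0$ in the submartingale inequalities for $P$, which proves (c). Finally, $\E\int_{t_1}^{t_2}\Pi_i^R=\E[\tilde P(t_2)-P(t_2)]<\infty$, which is (a). The induction is complete.

\emph{Step 4: conclusion.} Reflect space and reverse the labels. The same argument shows that $P$ is a supermartingale, so it is a martingale. If $h$ is a test process supported in $[t_1,t_2]$ with bounded derivative, then $\E\int P\dot h=\E[P(t_2)\int\dot h]=0$, that is,
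\[
\E\int(p_i\dot h+D_ih)\,dt=0 .
\]
A general test process is a limit of such processes, boundedly in measure and with derivatives converging in $L^2$. To see this, truncate $\dot h$, truncate the resulting primitive, and multiply by a deterministic cutoff. Summing over $i$ and using $w_{ij}=w_{ji}$ gives \eqref{EL}.

For the last assertion, extend $p_i$, $f_i$ and the forces by $0$ to $(H,H+1)$, and freeze $r$ and $\chi$ there. Steps 1 and 2 hold on $(0,H+1)$ and give a version with $p_i(H)=0$. Steps 3 and 4 then apply with $t_2=H$, and the boundary term $\E[p_i(H)h(H)]$ vanishes.
\end{proof}

\section{Circular Dyson Brownian motion}\label{circular}

The circular $\beta$--ensemble of $n$ points has density proportional to $\prod_{i<j}|z_i-z_j|^\beta$ on the unit circle. Choose $\beta_n\in(\beta,\beta+1]$ tending to $\beta$ so fast that the total variation distance between the $n$ point ensembles with parameters $\beta_n$ and $\beta$ tends to $0$. Put $c_n:=\beta_n(\beta_n-2)/4>c$. The purpose of this choice is to have $\beta_n>2$ even when $c=0$.

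Given $n\ge3$ and a mean spacing $\bar a>0$, let $\ell:=n\bar a$. We extend configurations $y_1<\dots<y_n<y_1+\ell$ to all labels in $\Z$ by $y_{i+n}=y_i+\ell$, and write $r_{ij}:=y_j-y_i$ and $r_i:=r_{i,i+1}$. Let $\phi:=\prod_{1\le i<j\le n}\sin^{\beta_n/2}(\pi r_{ij}/\ell)$, and consider
\begin{equation}\label{cdbm}
dy_i=\gamma_i\,dt+dB_i,\qquad\gamma_i:=\partial_i\log\phi=\frac{\beta_n}2\sum_{d\ge1}\Big(\frac1{r_{i-d,i}}-\frac1{r_{i,i+d}}\Big),\qquad1\le i\le n .
\end{equation}
By C\'epa--L\'epingle \cite{CL}, this equation has a unique strong solution, which has no collisions. We start it with $y_1(0)=0$ and with gaps $(r_1,\dots,r_n)$ drawn, independently of the $B_i$, from the density proportional to $\phi^2$ on the simplex $\sum_kr_k=\ell$. The gap process is then stationary and invariant under cyclic shifts of the labels.

\begin{lem}\label{reference}
Let $\bar a\in[1/K,K]$. The following hold uniformly in $n$ and $\bar a$, with $C=C(K,\beta)$.
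\begin{enumerate}
\item[(i)] For $d=j-i\ge1$,
\[
\E r_{ij}^{-2}\le Cd^{-2},\qquad c_n\E r_{ij}^{-3}\le Cd^{-3},\qquad\Var r_{ij}\le Cd,\qquad\E\gamma_i^2\le C .
\]
Moreover, $\E|y_i(t)-\bar a(i-1)|^2\le Cn$ for $1\le i\le n$ and $0\le t\le n$.
\item[(ii)] For test processes $h_1,\dots,h_n$, extended by $h_i=0$ to all other $i\in\Z$,
\begin{equation}\label{ELy}
\E\int\sum_{i=1}^n\gamma_i\dot h_i\,dt=\E\int\sum_{i<j}2c_nr_{ij}^{-3}(h_j-h_i)\,dt .
\end{equation}
\item[(iii)] $\E\min_{[t,t+R]}r_i\le\vartheta(R)$, where $\vartheta(R)\to0$ as $R\to\infty$.
\item[(iv)] For each observable, $\frac1n\sum_{i=1}^{n-k}O(r_i,\dots,r_{i+k-1})\to\Sine_\beta[O]$ in $L^1$ as $n\to\infty$.
\item[(v)] Let $\gamma_i^{(m)}$ be the drift in \eqref{cdbm} with the sum restricted to $d\le m$. Then
\[
\E|\gamma_i-\gamma_i^{(m)}|+\E\Big|\frac1{2m+1}\sum_{|j-i|\le m}\gamma_j\Big|\le Cm^{-1/3}.
\]
\end{enumerate}
\end{lem}

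\begin{proof}
(i) The second derivative of $-\log\sin(\pi r/\ell)$ on $(0,\ell)$ is at least $r^{-2}$. Hence the gap density is $\prod_kr_k^{\beta_n}$ times a log--concave function. By Pr\'ekopa's theorem, the density of $r_1$ is $r^{\beta_n}$ times a log--concave function.

Let $\Gamma$ be a gamma variable with shape $\beta_n+1$ and mean $\bar a=\E r_1$. The ratio of the density of $r_1$ to that of $\Gamma$ is log--concave, so it exceeds $1$ on an interval. The left endpoint of this interval is positive, since the means agree. Subtracting from a convex function $G$ its affine interpolant at the two endpoints, we get $\E G(r_1)\le\E G(\Gamma)$. In particular, $\E r_1^2+\E r_1^{-2}\le C$, $\E r_1^{-q}<\infty$ for $q<\beta_n+1$, and
\[
c_n\E r_1^{-3}\le\frac{\beta_n(\beta_n-2)}4\cdot\frac{(\beta_n+1)^3}{\bar a^3\beta_n(\beta_n-1)(\beta_n-2)}\le C .
\]
Jensen's inequality gives the negative moments of $r_{ij}$. The Brascamp--Lieb inequality \cite{BL} gives, for smooth Lipschitz functions $G$ of the gaps,
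\begin{equation}\label{BLineq}
\Var G\le\beta_n^{-1}\sum_{k=1}^n\E\big[r_k^2(\partial_kG)^2\big],
\end{equation}
and so $\Var r_{ij}\le Cd$. Integration by parts yields $\E\gamma_i^2=-\frac12\E\partial_i\gamma_i\le\frac{\beta_n}2\sum_{d\ge1}\E r_{i,i+d}^{-2}\le C$. Since $\sum_{i=1}^n\gamma_i=0$, the center of mass has increments of variance $t/n$. Together with the variance bound for the gaps, this proves the last claim.

(ii) Sutherland's identity \cite{Suth} states that
\[
\frac{\Delta\phi}{2\phi}=U-\text{const},\qquad U:=c_n\sum_{1\le i<j\le n}\frac{(\pi/\ell)^2}{\sin^2(\pi r_{ij}/\ell)} .
\]
Differentiating it and using It\^o's formula, we see that $\gamma_i-\int\partial_iU\,dt$ is a local martingale. The partial fraction expansion of $\sin^{-2}$ gives $\partial_iU=2c_n\sum_{d\ge1}(r_{i,i+d}^{-3}-r_{i-d,i}^{-3})$, which is integrable by (i).

Fix $1<q<\beta_n-1$. For fixed $n$, the generator applied to $\sum_kr_k^{-q}$ is $O(\sum_kr_k^{-q-2})$, which is integrable in the stationary law. Stop when the smallest gap is at most $\eta$. By It\^o's formula, the stopped value of $\sum_kr_k^{-q}$ has mean bounded uniformly in $\eta$. The stopped values of $\gamma_i$ are therefore bounded in $L^q$, and the local martingale is a martingale. Now \eqref{ELy} follows as in Step 4 of Section \ref{foc}.

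(iii) Every other particle pushes $y_i$ and $y_{i+1}$ toward each other, so $\gamma_{i+1}-\gamma_i\le(\beta+1)/r_i$. Fix $\Lambda,\varepsilon>0$. By comparison with a Bessel process, a gap that starts below $\Lambda$ falls below $\varepsilon$ within unit time with probability at least some $q_0=q_0(\Lambda,\varepsilon,\beta)>0$. For integer $R$, the probability that $r_i>\Lambda$ at more than half of the times $t,t+1,\dots,t+R-1$ is at most $2K/\Lambda$. Hence
\[
\PP\Big(\min_{[t,t+R]}r_i>\varepsilon\Big)\le2K/\Lambda+(1-q_0)^{R/2}.
\]
Since $\E r_i^2\le C$, the claim follows.

(iv) We may take $\bar a=1$. The circular $\beta$--ensemble, unrolled to unit intensity, converges in law to $\Sine_\beta$ by Killip--Stoiciu \cite{KSt} and Nakano \cite{Nak}. The intensities agree, so the numbers of points in $[0,1]$ are uniformly integrable and the expectations \eqref{palm} converge. By the choice of $\beta_n$, $\E O(r_1,\dots,r_k)\to\Sine_\beta[O]$. By (i), the gaps are tight in $(0,\infty)$. Thus $O$ can be approximated in $L^1$, uniformly in $n$, by smooth compactly supported functions. For these, \eqref{BLineq} shows that the empirical average has variance $O(1/n)$.

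(v) By (i) and Cauchy--Schwarz, $\E|r_{i,i+d}^{-1}-(\bar ad)^{-1}|\le Cd^{-3/2}$. So the $d$th term of \eqref{cdbm} has $L^1$ norm at most $Cd^{-3/2}$. Its sum over $2m+1$ consecutive labels telescopes to at most $2d$ terms, each of norm at most $C/d$. The two expectations are thus bounded by $Cm^{-1/2}$ and $C\sum_d(m^{-1}\wedge d^{-3/2})\le Cm^{-1/3}$.
\end{proof}

\section{Comparison on a block of players}\label{block}

We now assume the hypotheses of Theorem \ref{main}. Choose $(i_*,t_*)$ uniformly from $\{1,\dots,N\}\times[0,H]$, independently of everything else. We rename the label $i_*+i$ as $i$ and the time $t_*+t$ as $t$, and we include this choice in $\PP$ and $\E$. In moment bounds, a quantity is read as $0$ if its original labels or time fall outside $\{1,\dots,N\}\times[1,H-1]$.

\subsection*{A priori estimates}
For a block size $n$, define the observed spacing and velocity
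\[
a:=\frac{s_{1n}(0)}{n-1},\qquad v:=\frac{x_1(0)-x_1(-n)}n .
\]
Let $A=A_{K,n}$ be the event that the labels $1,\dots,n$ and times $[-n,n]$ lie in the above range, that $[0,n]$ contains no date, and that $2/K\le a\le K$ and $|v|\le K$. Given $(i_*,t_*)$, the variables $a,v$ and the event $A$ are known at time $0$. We abbreviate $\Lim:=\limsup_{n\to\infty}\limsup_{N\to\infty}$.

\begin{lem}\label{apriori}
Uniformly in the labels and the time,
\begin{equation}\label{moments}
\E\alpha_i(t)^2\le C,\qquad\E s_{ij}(t)^{-2}\le C(j-i)^{-2},\qquad\E|f_i(t)|\le CK_N/N .
\end{equation}
Moreover, $\epsilon(K):=\Lim\PP(A^c)\to0$ as $K\to\infty$. Finally, every sequence $N\to\infty$ has a subsequence along which
\begin{equation}\label{flat}
\Lim\ \sup_{1\le i\le n,\ 0\le t\le n}\E\Big[1\wedge\frac{|x_i(t)-x_1(0)-a(i-1)-vt|}n\Big]=0 .
\end{equation}
\end{lem}

\begin{proof}
The first and third bounds in \eqref{moments} follow from \eqref{moment} and (A3). The second is a Hardy inequality, which we prove in the original time variable. Let $s$ be a gap, with drift $b$, and let $G(s):=\log(1+1/(s+\varepsilon))$. Then
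\[
G''\ge(G')^2,\qquad0\le G\le(s+\varepsilon)^{-1}\le1+2|G'| .
\]
Let $\zeta$ be the piecewise linear function vanishing at $0$ and $H$ and equal to $1$ on $[1,H-1]$. It\^o's formula for $\zeta^2G(s)$ gives
\[
\E\int\zeta^2(G')^2\le\E\int\big(\zeta^2|G'||b|+2\zeta|\dot\zeta|G\big).
\]
By Young's inequality and $\varepsilon\downarrow0$, we get $\E\int_1^{H-1}s^{-2}\le C(H+\E\int_0^Hb^2)$. Averaging over labels proves the bound for $j=i+1$, and Jensen's inequality gives the general case.

The second moment $\frac1N\sum_i\E|X^i_t|^2$ is bounded and the players are ordered. Hence $\E|X^i_t|^2\le C/\delta$ for original labels between $\delta N$ and $(1-\delta)N$. Summing the gaps over this range and using Markov's inequality, we obtain, for all $d\ge1$ and $\delta>0$,
\begin{equation}\label{tight}
\limsup_{N\to\infty}\PP\big(s_{1,1+d}(0)>Kd\big)\le2\delta+\frac C{K\sqrt\delta}.
\end{equation}
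By \eqref{moments}, $\E a^{-2}+\E v^2\le C$. The probability that $[0,n]$ contains a date is at most $n|\mc T|/H\to0$. These bounds show that $\epsilon(K)\to0$.

By \eqref{moments} and \eqref{tight}, the arrays $(x_i(t)-x_1(0))_{i\in\Z,\,t\in\R}$, extended constantly outside their range, are tight in $C(\R)^\Z$. Consider a subsequential limit. Its increments are stationary in label and in time, and $\E\sup_{0\le t\le1}|x_1(t)-x_1(0)|<\infty$. By the ergodic theorem, $(x_1(t)-x_1(0))/t$ converges almost surely to the same limit $v_\infty$ as $t\to\pm\infty$. For each $t$, $s_{1,1+d}(t)/d$ converges almost surely to some $a_\infty(t)$, which is finite by \eqref{tight}. The law of $x_d(t)-x_d(0)$ does not depend on $d$, so $a_\infty(t)=a_\infty(0)=:a_\infty$.

It follows that $x_i(t)-x_1(t)-a_\infty(i-1)$ has the same law for every $t$. At $t=0$ it is almost surely $o(n)$, uniformly in $1\le i\le n$. Likewise, $x_1(t)-x_1(0)-v_\infty t=o(n)$ uniformly in $|t|\le n$. Since $a\to a_\infty$ and $v\to v_\infty$ as $n\to\infty$, this proves \eqref{flat}.
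\end{proof}

\subsection*{The coupling}
Fix a subsequence as in Lemma \ref{apriori}, a number $K\ge4$, and $0<\eta\le1/(2K)$. On $A$, let $y$ solve \eqref{cdbm} on $[0,n]$ with mean spacing
\[
\bar a:=a-2\eta\in[1/K,K],
\]
driven by the noises $B_1,\dots,B_n$ of the players. Its initial gaps are $\bar a$ times an independent sample. We add this sample to the filtration, which preserves the martingales of Section \ref{foc} and hence \eqref{EL}. Conditionally on $(i_*,t_*)$ and on the history of the game up to time $0$, Lemma \ref{reference} applies to $y$. For block averages we write
\[
\langle\xi\rangle:=\frac1{n^2}\,\E\Big[\one_A\sum_i\int_0^n\xi_i(t)\,dt\Big],
\]
where the sum runs over those $i$ for which $\xi_i$ involves only the labels $1,\dots,n$. Constants $C$ may depend on $K$, but not on $\eta$, $n$ or $N$.

\begin{prop}\label{coupling}
We have
\begin{equation}\label{close}
\Lim\ \langle|\alpha_i-v-\gamma_i|\rangle\le C\eta^{1/4}\qquad\text{and}\qquad\lim_{\eta\downarrow0}\ \Lim\ \langle1\wedge|s_i-r_i|\rangle=0 .
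\end{equation}
\end{prop}

\begin{proof}
Define
\[
u_i(t):=x_i(t)-x_1(0)-vt-y_i(t)-2\eta(i-1).
\]
The noises cancel, so $u_i$ is absolutely continuous, with $\dot u_i=\alpha_i-v-\gamma_i$. By Lemma \ref{apriori} and Lemma \ref{reference}(i),
\begin{equation}\label{usmall}
\sup_{i,t}\E[\one_A\dot u_i^2]\le C,\qquad\Lim\ \sup_{i,t}\E\big[\one_A(1\wedge|u_i/n|)\big]=0 .
\end{equation}

\emph{Step 1: the test process.} Let
\[
\psi_i:=\eta\big(\eta n-\min(i-1,n-i)\big)^+-\eta^3n,\qquad\Phi(z):=z^+\wedge2\eta^3n .
\]
Let $\zeta(t)$ be piecewise linear, equal to $1$ on $[2\eta n,n-2\eta n]$ and to $0$ outside $[\eta n,n-\eta n]$. Let $\chi$ be piecewise linear, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. On $A$, set
\[
h_i:=\theta\,\Phi(u_i-\psi_i)\quad(1\le i\le n),\qquad\theta:=\zeta\,\chi\Big(\frac{u_1}{\eta^2n}\Big)\chi\Big(\frac{u_n}{\eta^2n}\Big).
\]
Set $h_i=0$ for all other labels, and off $A$. Given $(i_*,t_*)$, these are test processes on $(0,n)$. Since $\psi_1=\psi_n\ge\eta^2n/2$, we have $h_1=h_n=0$. Also,
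\begin{equation}\label{hdot}
\dot h_i=\theta\,\one_{\{0<u_i-\psi_i<2\eta^3n\}}\dot u_i+\dot\theta\,\Phi(u_i-\psi_i),\qquad|\dot\theta\,\Phi|\le2\eta^2+8\eta(|\dot u_1|+|\dot u_n|).
\end{equation}

Let $1\le i<j\le n$ and $d=j-i$. The function $\Phi$ is nondecreasing and $1$--Lipschitz, and $|\psi_j-\psi_i|\le\eta d$. Therefore, for some $\lambda_{ij}\in[0,1]$,
\begin{equation}\label{sign}
h_j-h_i=\lambda_{ij}(s_{ij}-r'_{ij}),\qquad r'_{ij}:=r_{ij}+2\eta d+\psi_j-\psi_i\in[r_{ij}+\eta d,\ r_{ij}+3\eta d].
\end{equation}
In particular, $h_j\le h_i$ whenever $s_{ij}<\eta$. This is why we need no upper bound on the forces at short distance.

Subtract \eqref{ELy} from \eqref{EL}, and use $\int v\dot h_i\,dt=0$. We get
\begin{equation}\label{cacc}
\langle(p_i-v-\gamma_i)\dot h_i\rangle=\frac1{n^2}\,\E\int_0^n\sum_{i<j}E_{ij}\,dt-\langle f_ih_i\rangle,\qquad E_{ij}:=\big(F_{ij}(s_{ij})-2c_nr_{ij}^{-3}\big)(h_j-h_i),
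\end{equation}
where $F_{ij}=0$ if $i$ or $j$ is not a player. The last term tends to $0$ as $N\to\infty$, by \eqref{moments} and $|h_i|\le n$.

\emph{Step 2: pairs inside the block.} We drop the indices and write $e=e_N(\eta)$. There are three cases in \eqref{sign}.

If $s\ge r'$, then $s\ge\eta$ and $s\ge r$. Hence $F(s)-2c_nr^{-3}\le es^{-3}$, and $E\le es^{-2}$.

If $\eta\le s<r'$, then $F(s)\ge(2c-e)(r')^{-3}$ and $0\le h_i-h_j\le r'$. Since $r^{-3}r'-(r')^{-2}\le3r^{-3}(r'-r)$,
\[
E\le2c_nr^{-3}r'-(2c-e)(r')^{-2}\le18\,\eta d\,c_nr^{-3}+(2c_n-2c+e)r^{-2}.
\]

If $s<\eta$, we use only $F\ge0$, which gives $E\le2c_nr^{-3}r'\le6\eta d\,c_nr^{-3}+2c_nr^{-2}$. Distinguishing whether or not $r\le\sqrt\eta\,d$, we have
\[
r^{-2}\le\sqrt\eta\,d\,r^{-3}+\eta^{-1}\le\sqrt\eta\,d\,r^{-3}+\eta s^{-2}.
\]

By \eqref{moments} and Lemma \ref{reference}(i), the three cases give $\E E_{ij}\le C(\sqrt\eta+e+c_n-c)d^{-2}$. These pairs therefore contribute at most $C(\sqrt\eta+e+c_n-c)$ to \eqref{cacc}.

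\emph{Step 3: pairs crossing the boundary.} If $i<1\le j\le n$, then $E_{ij}\le F_{ij}(s_{ij})h_j$. By \eqref{sign}, $h_j=h_j-h_1$ is at most $s_{ij}$, and it vanishes unless $s_{ij}\ge\eta$. So $E_{ij}\le(2c+e)s_{ij}^{-2}$.

If $1\le i\le n<j$, then $E_{ij}\le2c_nr_{ij}^{-3}h_i$, and $h_i=h_i-h_n\le r_{ij}+3\eta d$ by \eqref{sign}.

In both cases $\E E_{ij}\le C(1+e)d^{-2}$. There are at most $2(d\wedge n)$ such pairs at distance $d$, so they contribute at most $C(1+e)(\log n)/n$. Altogether,
\begin{equation}\label{upper}
\Lim\ \langle(p_i-v-\gamma_i)\dot h_i\rangle\le C\sqrt\eta .
\end{equation}

\emph{Step 4: the controls.} By (A1),
\[
p_i-v-\gamma_i=\mu_i\dot u_i+\big[L_i'(v+\gamma_i)-(v+\gamma_i)\big],\qquad\mu_i\in[\kappa,1/\kappa].
\]
For fixed $n$, the bracket tends to $0$ in $L^2$ on $A$ as $N\to\infty$. Indeed, $L_i'(z)-z\to0$ locally uniformly and is $O(|z|)$, $v$ is bounded, and $\bar a\gamma_i$ has a fixed square integrable law. Let $G_i:=\{\theta=1,\ 0<u_i-\psi_i<2\eta^3n\}$. From \eqref{usmall}, \eqref{hdot} and \eqref{upper} we obtain
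\[
\kappa\,\Lim\ \langle\one_{G_i}\dot u_i^2\rangle\le C\sqrt\eta+C\eta .
\]
The event $G_i$ occurs if $\min(i-1,n-i)\ge\eta n$, $\zeta(t)=1$, and $|u_1|,|u_i|,|u_n|<\eta^3n$. Thus $\Lim\,\langle\one_{G_i^c}\rangle\le6\eta$ by \eqref{usmall}. Cauchy--Schwarz on $G_i$ and on $G_i^c$ gives the first claim of \eqref{close}.

\emph{Step 5: the gaps.} Let $z_i:=s_i-r_i=u_{i+1}-u_i+2\eta$. By Step 4, $z_i$ varies slowly in time. Since $s_i>0$, we have $z_i\ge-r_i$ at all times, including those at which $r_i$ is very small. Precisely, for $t\le n-R$,
\[
z_i(t)^-\le\min_{[t,t+R]}r_i+\int_t^{t+R}(|\dot u_i|+|\dot u_{i+1}|).
\]
For $t>n-R$ we use $z_i^-\le r_i$. Lemma \ref{reference}(iii) then gives
\[
\Lim\ \langle z_i^-\rangle\le\vartheta(R)+CR\eta^{1/4}.
\]
On the other hand, $\sum_{i<n}z_i=u_n-u_1+2\eta(n-1)$ and $|z|=z+2z^-$, so
\[
\frac1n\sum_{i<n}1\wedge|z_i|\le1\wedge\frac{|u_n-u_1|}n+2\eta+\frac2n\sum_{i<n}z_i^- .
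\]
Use \eqref{usmall}, let $\eta\downarrow0$, and then let $R\to\infty$. This proves the second claim.
\end{proof}

\section{Recovering $\Sine_\beta$ from the Nash condition}\label{recover}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to work along a subsequence as in Lemma \ref{apriori}, since the bounds we obtain do not depend on it. On $A$, the gaps $r_i$ are tight in $(0,\infty)$, uniformly in $n$ and $\eta$. Proposition \ref{coupling} therefore implies that, for every continuous $G:(0,\infty)^k\to\R$,
\begin{equation}\label{transfer}
\lim_{\eta\downarrow0}\ \Lim\ \big\langle1\wedge|G(s_i,\dots,s_{i+k-1})-G(r_i,\dots,r_{i+k-1})|\big\rangle=0 .
\end{equation}

Consider the first statement. Up to an error $O(n/N+k/n)$, the average of $O$ over all players is the mean, over $i_*$, of its average over the block. By Jensen's inequality, the limit superior in question is at most
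\[
T\,\Lim\ \frac1n\int_0^n\E\Big[\one_A\Big|\frac1n\sum_{i=1}^{n-k}O(s_i,\dots,s_{i+k-1})-\Sine_\beta[O]\Big|\Big]dt+2T\|O\|_\infty\,\epsilon(K).
\]
By \eqref{transfer}, replacing $s$ by $r$ causes an error that vanishes as $\eta\downarrow0$. After this replacement the first term is zero, by Lemma \ref{reference}(iv). Let $K\to\infty$.

For the second statement, fix $m$ and let a bar denote the average over $|j-i|\le m$. The velocity $v$ cancels in
\[
\alpha_i-\bar\alpha_i=(\gamma_i-\bar\gamma_i)+(\dot u_i-\bar{\dot u}_i),
\]
and the last term is controlled by \eqref{close}. In microscopic units, the truncated Dyson drift is $\frac\beta2\sum_{0<|j-i|\le m}(x_i-x_j)^{-1}$, a continuous function of $2m$ gaps. By \eqref{transfer} and $\beta_n\to\beta$, we may replace it by $\gamma_i^{(m)}$. Lemma \ref{reference}(v) now bounds the limit superior in $N$ by
\[
T\big(C(K,\beta)\,m^{-1/3}+\epsilon(K)\big).
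\]
Let $m\to\infty$ and then $K\to\infty$.
\end{proof}

\section{Existence and the bound on effort}\label{existence}

\begin{proof}[Proof of Proposition \ref{exist}]
We use microscopic units, without the random shift. Given $\eta>0$, let $k:=\pi/(2\eta)$ and solve
\begin{equation}\label{tan}
d\xi_i=\gamma_i\,dt+dB_i,\qquad\gamma_i:=-k\tan(k\xi_i),\qquad\xi_i(0)=0 .
\end{equation}
The nonnegative process $-\log\cos(k\xi_i)$ has drift $(k^2-\gamma_i^2)/2$. Hence $|\xi_i|<\eta$ at all times, and $\E\int_0^H\gamma_i^2\le k^2H$. Take $\eta=1/(4K)$ and $y_i:=x_i(0)+\xi_i$. Then $y_j-y_i\ge(j-i)/(2K)$ for $i<j$.

Let $\bal$ be an open loop equilibrium, and let $u_i:=x_i-y_i$, so that $u_i(0)=0$ and $\dot u_i=\alpha_i-\gamma_i$. We apply \eqref{EL} on $(0,H]$ to
\[
h_i:=\zeta_\varepsilon(t)\,\big((-\Lambda)\vee u_i\wedge\Lambda\big),
\]
where $\zeta_\varepsilon$ rises linearly from $0$ to $1$ on $[\varepsilon,2\varepsilon]$. We have $h_j-h_i\le(s_{ij}-(y_j-y_i))^+$, so (A2) gives
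\[
F_{ij}(s_{ij})(h_j-h_i)\le C(j-i)^{-2}.
\]
If $|x_i|>(K+1)N$, then $u_i$ has the sign of $x_i$. Otherwise $|f_i|\le C/N$. In either case the hypotheses give
\[
-f_ih_i\le\frac CN|u_i|\le\frac CN\int_0^H|\dot u_i| .
\]
Since $u_i(t)^2\le t\int_0^t\dot u_i^2$, we have $\dot h_i\to\dot u_i$ in $L^2$ as $\varepsilon\downarrow0$ and $\Lambda\to\infty$. Therefore
\[
\E\int_0^H\sum_ip_i(\alpha_i-\gamma_i)\,dt\le CNH+C\,\E\int_0^H\sum_i|\alpha_i-\gamma_i|\,dt .
\]
Now $p_i\alpha_i\ge\kappa\alpha_i^2$ and $|p_i|\le|\alpha_i|/\kappa$. Young's inequality gives $\E\int_0^H\sum_i\alpha_i^2\le CNH$, which is \eqref{moment}.

For existence we return to macroscopic units. On the Hilbert space of control profiles, define
\[
\mc E(\bal):=\E\int_0^T\Big(\sum_iL_i(\alpha^i_t)+\sum_{i<j}w_{ij}\big(N(X^j_t-X^i_t)\big)\Big)dt,
\]
and define an operator $\mc G$ by
\[
(\mc G\bal,\bal'):=\E\int_0^T\sum_i\partial_ig_i(t,\X_t)\Big(\int_0^t\alpha'^{\,i}_s\,ds\Big)dt .
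\]
The functional $\mc E$ is strongly convex, lower semicontinuous by Fatou's lemma, and finite at the profile \eqref{tan}. The operator $\mc G$ is everywhere defined, continuous and monotone. Hence $\partial\mc E+\mc G$ is maximal monotone and strongly monotone, so it is surjective \cite[Ch.~II]{Bre}. A zero $\bal$ of this operator satisfies
\[
\mc E(\bal')-\mc E(\bal)+(\mc G\bal,\bal'-\bal)\ge0\qquad\text{for all }\bal' .
\]
Monotonicity makes $g_i$ convex in $x^i$. If $\bal'$ differs from $\bal$ only in its $i$th component, the left side is thus at most $J^i(\bal')-J^i(\bal)$. So $\bal$ is an open loop Nash equilibrium.
\end{proof}

\end{document}
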